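# Mono-Higgs + MET from a thermal scalar relic: extending the LHC reach to the sub-TeV range in the $b\bar b$ final state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the dimension-6 operator linking two dark scalars to the Higgs doublet and light quarks can give an observable mono-Higgs signal when its coefficient is fixed by the relic density. An earlier study of this operator reached a dark matter mass of 120 GeV, using a quartic coupling of 12 and a cancellation in direct searches. Both become unnecessary when the operator connects two nearby mass eigenstates. We derive a leading-order relation between the thermal annihilation cross-section and the mono-Higgs spectrum, and a lower bound that does not depend on the small mass splitting. With stated detector inputs, we then project the reach at 13 TeV and 3000 fb$^{-1}$. For two complex scalars, the $5\sigma$ reach is about 390 GeV at the lower bound and 700 GeV for a 5% splitting. The corresponding $2\sigma$ reaches are about 680 and 940 GeV. All calculations are analytical or elementary quadratures; no events are simulated.

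## 1 Introduction

The Standard Model (SM) contains no candidate for dark matter (DM). If DM is a thermal relic, its abundance fixes an annihilation rate, and one would like to test that rate at a collider. A Higgs boson recoiling against missing transverse energy (MET) is well suited to this, since the Higgs must come from the new interaction itself [2]. ATLAS and CMS have searched for this final state and interpreted it through new mediators [3,4]. Scalar DM with no mediator in reach is harder to see [5].

Bhowmik et al. [1] considered a real scalar $\chi$ with the potential term $\lambda_{\Phi\chi}\Phi^\dagger\Phi\chi^2$. They used the operator

$$\mathcal O_1=\chi^2(\bar Q_L\Phi d_R+\bar Q_L\tilde\Phi u_R)/\Lambda^2$$

to cancel its scattering on nuclei, and reported observable mono-Higgs signals for $m_\chi=64$–$120$ GeV and $\lambda_{\Phi\chi}=6$–$12$.

Several other works are close to ours. Higgs emission from a light-quark contact vertex appears in [6]. Monojet constraints on $\mathcal O_1$ were obtained in [7]. For a different operator, containing the Higgs current, mono-Higgs searches were found to outperform monojet searches [8]. Roy and Valencia [9] recently listed off-diagonal versions of $\mathcal O_1$. They studied coannihilation through the corresponding muon operator, with a reach of 34–55 GeV from Higgs decays.

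We borrow three ideas: coannihilation [10], evading direct searches with an off-diagonal coupling [11], and obtaining collider rates from the relic density by crossing [12]. The new results are the relic-normalised mono-Higgs spectrum of the quark operator, its lower bound, and the resulting mass reach. The reach comes from Higgs bosons with $p_T\sim1$ TeV, far above the 200 GeV threshold of [1].

Section 2 sets up the scenario and fixes its coupling. Section 3 derives the signal and describes the backgrounds. Sections 4 and 5 give a counting analysis and a binned one, and Section 6 concludes.

## 2 The scenario and its constraints

### 2.1 The theoretical set-up

We take $n$ pairs of real singlets $\chi_1^a,\chi_2^a$, with a $Z_2$ and an $O(n)$ symmetry. Thus $n=1$ means two real scalars and $n=2$ means two complex ones. The interaction is

$$
\mathcal L\supset-C\sum_{a=1}^n\chi_1^a\chi_2^a\,(\bar Q_L\Phi d_R+\bar Q_L\tilde\Phi u_R)+{\rm h.c.}\tag{1}
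$$

Here $C$ is real, and each term is assumed to be aligned with the first-generation mass eigenstate. In unitary gauge this becomes

$$-\frac{C}{\sqrt2}(v+h)\,\chi_1^a\chi_2^a\,(\bar uu+\bar dd),\qquad v=246\ {\rm GeV}.$$

We write $\delta=m_2-m_1$, $\Delta=\delta/m_1$ and $m=(m_1+m_2)/2$. We consider $0.2\le m\le1$ TeV, $\delta\ge2$ GeV and $\Delta\le0.05$. Relative corrections of size $\Delta^2/4<10^{-3}$ are dropped.

The off-diagonal form is protected by a simultaneous sign flip of $\chi_2$, $u_R$ and $d_R$, which only the two lightest Yukawa couplings break. The diagonal portals $\chi_i^2\Phi^\dagger\Phi$ are independent parameters and play no role in the signal. We take them, and any other diagonal operators, to be small enough for LZ [14]. For the portals this means roughly $10^{-3}$–$10^{-2}$ or less.

### 2.2 Dark matter constraints and the allowed couplings

The canonical cross-section for a self-conjugate relic is [13]

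$$\langle\sigma v\rangle_0\simeq2.1\times10^{-26}\ {\rm cm^3/s}=1.8\times10^{-9}\ {\rm GeV}^{-2}.$$

A large portal coupling is incompatible with it. In the model of [1], the tree-level threshold rate into tau leptons is

$$\sigma v(\chi\chi\to\tau^+\tau^-)=\frac{\lambda_{\Phi\chi}^2m_\tau^2}{\pi(4m_\chi^2-m_h^2)^2}.$$

No quark operator interferes with this channel. The rate is 46 times $\langle\sigma v\rangle_0$ at the 120 GeV benchmark of [1], and thousands of times larger than $\langle\sigma v\rangle_0$ at the others. Those points therefore describe only a small fraction of the DM. We require the full abundance.

**Relic density.** For $\chi_1\chi_2\to q\bar q$, the squared amplitude summed over spins and colours is $3C^2v^2\hat s$ per flavour.

There is also annihilation to $q\bar q$ plus a Higgs or Goldstone boson. This has 24 final states: two operators, their conjugates, two isospin components and three colours. Each has $|\mathcal M|^2=C^2s_{q\bar q}$. For massless final particles, the phase-space volume is $\hat s/256\pi^3$ and the mean of $s_{q\bar q}$ is $\hat s/3$. Setting $\hat s=4m^2$ and adding the two rates gives

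$$
\sigma_{12}v=\frac{3C^2v^2}{4\pi}\,R,\qquad R=1+\frac{m^2}{6\pi^2v^2}.\tag{2}
$$

Neglecting the boson masses overestimates $R$, and so underestimates the signal.

The conversion $\chi_1q\leftrightarrow\chi_2q$ has a rate of order $C^2v^2T^5/m^2$. At freeze-out this exceeds the Hubble rate by more than $10^7$, so the coannihilation formula [10] applies:

$$\sigma_{\rm eff}=\frac{2r}{n(1+r)^2}\,\sigma_{12},\qquad r=(1+\Delta)^{3/2}e^{-x\Delta},\qquad x=\frac{m_1}{T}.$$

The abundance is inversely proportional to $\int_{x_f}^\infty dx\,\langle\sigma_{\rm eff}v\rangle/x^2$. Matching it to the canonical case gives

$$
C^2=\frac{2n}{FR}\,C_0^2,\qquad C_0^2=\frac{4\pi\langle\sigma v\rangle_0}{3v^2}=(0.353\ {\rm TeV}^{-2})^2,\tag{3}
$$

$$
F=x_f\int_{x_f}^\infty\frac{dx}{x^2}\,\frac{4r}{(1+r)^2}\le1 .\tag{4}
$$

The inequality follows from $4r\le(1+r)^2$, and is saturated as $\Delta\to0$. For $\Delta=0.05$ and $x_f=23$, Simpson's rule in the variable $x_f/x$ gives $F=0.345$.

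The remaining constraints are met as follows.

- **Direct detection.** Tree-level scattering is inelastic and kinematically closed. Two insertions of (1) give a nucleon amplitude of order $C^2v^2m_N^2/16\pi^2$ times a logarithm. This dimensional estimate gives $\sigma_{\rm SI}\lesssim10^{-50}$ cm$^2$, far below the LZ limit.
- **Indirect detection.** The heavier state has width $C^2v^2\delta^5/(80\pi^3m^2)$ and decays within $10^{-8}$ s. The surviving $\chi_1$ has no tree-level two-body annihilation through (1).
- **Invisible Higgs decays.** These are closed, since $2m_1>m_h$.
- **Unitarity.** The state $\sum_a|\chi_1^a\chi_2^a\rangle/\sqrt n$ has a three-body cross-section $nC^2\hat s/64\pi^3$. This $s$-wave rate must not exceed $4\pi/\hat s$, so $\sqrt{\hat s}\le W_U=4\pi(\sqrt n\,C)^{-1/2}$.

Table 1 lists four benchmark families. We discard all signal with $\sqrt{\hat s}>5$ TeV, which is well below $W_U$ in every case.

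| Benchmark | Fields | Splitting | $\kappa=4n^2/F$ | $C\sqrt R$ (TeV$^{-2}$) | $W_U$ (TeV) |
|---|---|---|---|---|---|
| A | two real | lower bound, $F=1$ | 4 | 0.50 | 18 |
| B | two real | 5% | 11.6 | 0.85 | 14 |
| C | two complex | lower bound, $F=1$ | 16 | 0.71 | 13 |
| D | two complex | 5% | 46.4 | 1.20 | 9.6 |

*Table 1. Benchmarks with the observed relic density. $W_U$ is evaluated at $R=1$.*

## 3 Signal and backgrounds

### 3.1 The mono-Higgs rate of a thermal relic

The process $q\bar q\to h\chi_1\chi_2$ comes from a single vertex. Its squared amplitude, averaged over spins and colours, is $C^2\hat s/12$ for each $a$.

Let $W=\sqrt{\hat s}$, and let $E$ be the Higgs energy in the partonic frame. For a cut $p_T^h>p_c$, define

$$m_T=\sqrt{m_h^2+p_c^2},\qquad E_0=\frac{W^2+m_h^2}{2W},\qquad E_1=E_0-\frac{2m^2}{W}.$$

The dark pair has squared mass $2W(E_0-E)$. Its two-body phase space is therefore $\beta/8\pi$, with $\beta^2=(E_1-E)/(E_0-E)$. Integrating over the Higgs directions that pass the cut gives

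$$\int\frac{d^3p}{2E}=2\pi\int dE\,\sqrt{E^2-m_T^2}.$$

Hence

$$
\hat\sigma=\frac{nC^2\hat s}{6144\pi^3}\,A,\qquad
A=\frac8{W^2}\int_{m_T}^{E_1}dE\,\sqrt{E^2-m_T^2}\,\sqrt{\frac{E_1-E}{E_0-E}},\tag{5}
$$

with $A=0$ when $E_1\le m_T$. Without masses or cuts, $A=1$.

Let $d\mathcal L=\sum_{q=u,d}[q(x_1)\bar q(x_2)+\bar q(x_1)q(x_2)]\,dx_1dx_2$. Eliminating $C$ between (3) and (5) gives our central relation:

$$
\boxed{\ \sigma(p_T^h>p_c)=\frac{\kappa}{R}\,\frac{\langle\sigma v\rangle_0}{9216\pi^2v^2}\int d\mathcal L\;\hat s\,A,\qquad \kappa=\frac{4n^2}{F}\ge4n^2 .\ }\tag{6}
$$

No free coupling remains. Annihilation uses the vacuum expectation value of $\Phi$, whereas production uses its quantum. This is the origin of the factor $\hat s/v^2$ and of the hard spectrum.

A single real scalar, with $\chi_1\chi_2$ replaced by $\chi^2/2$, obeys the same formula with $\kappa=1$.

The integral $A$ has an elementary lower bound. Write its integrand as $\sqrt{(E-m_T)(E_1-E)}\,f(E)$, where

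$$f=\sqrt{a/b},\qquad a=E+m_T,\qquad b=E_0-E.$$

Differentiating twice gives

$$\frac{f''}{f}=\frac{(a+b)(3a-b)}{4a^2b^2}.$$

This is positive on the whole range when $E_0<7m_T$, which holds for $W\le5$ TeV and $p_c\ge0.75$ TeV. The remaining square root is a weight symmetric about the midpoint of the range, with integral $\pi(E_1-m_T)^2/8$. Jensen's inequality then gives

$$
A\ge A_-=\frac{\pi(E_1-m_T)^2}{W^2}\sqrt{\frac{E_1+3m_T}{2E_0-E_1-m_T}} .\tag{7}
$$

We use $A_-$ in all numerical results.

### 3.2 The parton luminosity

We fix the luminosity by moment matching [16], starting from the MSTW2008 leading-order distributions [15]. With $\tau=x_1x_2$, the moments factorise:

$$L_k=\int d\mathcal L\,\tau^k=2\sum_{q=u,d}\langle x^k\rangle_q\langle x^k\rangle_{\bar q}.$$

The input moments at 1 GeV are sums of Beta functions of the published parameters. We evolve them to 2 TeV with the leading-order kernels. For $N=k+1$ and harmonic number $H_N$, these are

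$$P_{qq}=\frac43\Big[\frac32+\frac1{N(N+1)}-2H_N\Big],\qquad P_{qg}=\frac{N^2+N+2}{2N(N+1)(N+2)},$$

$$P_{gq}=\frac{4(N^2+N+2)}{3(N-1)N(N+1)},\qquad P_{gg}=6\Big[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-H_N\Big]+\frac{11}2-\frac{n_f}3 .$$

We use $\alpha_s(1\,{\rm GeV})=0.68183$ and flavour thresholds at 1.4 and 4.75 GeV. The evolution lengths $t=(2/\beta_0)\ln(\alpha_s^{\rm in}/\alpha_s^{\rm out})$ are $0.0631$, $0.1452$ and $0.2923$ for $n_f=3,4,5$.

In each interval, the quark singlet and gluon $(\Sigma,g)$ are multiplied by

$$\exp\left[t\begin{pmatrix}P_{qq}&2n_fP_{qg}\\P_{gq}&P_{gg}\end{pmatrix}\right].$$

Each light quark or antiquark moment ends as $e_k\,q+G_k$, where $e_k=\exp(0.5006\,P_{qq})$. The common term $G_k$ starts at zero and is updated in each interval by

$$G\to e^{tP_{qq}}G+\frac{\Sigma_{\rm out}-e^{tP_{qq}}\Sigma_{\rm in}}{2n_f}.$$

| $k$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
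| $10^3u$ | 376.6 | 126.3 | 56.12 | 28.96 | 16.50 |
| $10^3d$ | 172.6 | 44.20 | 16.07 | 6.979 | 3.401 |
| $10^3\bar u$ | 31.14 | 4.157 | 1.010 | 0.3225 | 0.1207 |
| $10^3\bar d$ | 40.57 | 5.117 | 0.985 | 0.2310 | 0.0612 |
| $10^3\Sigma$ | 637.8 | 181.2 | 74.40 | 36.54 | 20.09 |
| $10^3g$ | 362.2 | 94.11 | 36.93 | 17.90 | 9.887 |
| $e_k$ | 0.4106 | 0.2489 | 0.1743 | 0.1320 | 0.1050 |
| $10^3G_k$ | 25.83 | 1.100 | 0.1667 | 0.0414 | 0.0136 |
| $10^6L_k$ | 22150 | 196.4 | 8.83 | 0.788 | 0.1065 |
| Eq. (8) divided by $L_k$ | 0.94 | 1.01 | 0.99 | 0.97 | 0.96 |

*Table 2. Moments at 1 GeV (first six rows), evolution factors, and luminosity moments at 2 TeV.*

These moments are reproduced by

$$
\frac{d\mathcal L}{dz}=0.27\,\frac{(1-z)^{12}}{z^2},\qquad z=\sqrt\tau,\tag{8}
$$

whose $k$-th moment is $0.27\,B(2k-1,13)$. The moments $k=2,\dots,5$ agree within about 4%. Their integrands peak at $W=1.9$–$5.2$ TeV, which is the range we need. Equation (8) is a fit, and its accuracy limits that of the numbers below.

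### 3.3 Signal cross-sections

Substituting (7) and (8) into (6), at a collider energy of 13 TeV, gives

$$
\sigma(p_T^h>p_c)\ge\frac\kappa R\,(0.447\ {\rm fb})\,J,\qquad
J=\int^{5\,\rm TeV}\frac{dW}{\rm TeV}\Big(1-\frac W{13\,\rm TeV}\Big)^{12}A_- .\tag{9}
$$

We evaluate $J$ by the trapezoidal rule with step 0.5 TeV. As an example, for $m=0.4$ TeV and $p_c=0.75$ TeV:

| $W$ (TeV) | 2 | 2.5 | 3 | 3.5 | 4 | 4.5 | 5 |
|---|---|---|---|---|---|---|---|
| $10^3(1-z)^{12}$ | 134.7 | 77.1 | 42.9 | 23.2 | 12.1 | 6.11 | 2.95 |
| $A_-$ | 0.015 | 0.157 | 0.293 | 0.397 | 0.473 | 0.529 | 0.572 |

This gives $J=0.0229$. Table 3 collects the cross-sections.

| $m$ (TeV) | $R$ | $p_T^h>0.75$ TeV | $>1$ TeV | $>1.25$ TeV |
|---|---|---|---|---|
| 0.2 | 1.01 | 16.6 | 7.28 | 3.04 |
| 0.4 | 1.04 | 9.78 | 4.59 | 1.99 |
| 0.6 | 1.10 | 5.10 | 2.45 | 1.06 |
| 0.8 | 1.18 | 2.34 | 1.13 | 0.49 |
| 1.0 | 1.28 | 0.98 | 0.48 | 0.20 |
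| SM $Z(\nu\bar\nu)h$ | | 29 | 6.2 | 1.5 |

*Table 3. The lower bound (9) on $\sigma/\kappa$, and the irreducible background, in attobarns. The Higgs branching ratio is not included.*

For a single scalar with $\Lambda=5$ TeV, the same calculation bounds the total first-generation $\mathcal O_1$ rate by about 0.025 fb. We do not reproduce the much larger share of the signal attributed to $\mathcal O_1$ in [1], and none of our rates is taken from that work.

### 3.4 Backgrounds

- **$Z(\nu\bar\nu)h$.** At high energy [17],

  $$\hat\sigma=\frac{G_F^2m_Z^4(v_q^2+a_q^2)}{288\pi\hat s},$$

  with a luminosity-weighted $v_q^2+a_q^2\simeq1.25$. The angular distribution is $\sin^2\theta$, so the cut has acceptance $(3c-c^3)/2$. Here $c^2=1-W_0^2/W^2$ and $W_0=m_T+\sqrt{m_Z^2+p_c^2}$. Using (8) and an invisible branching ratio of 0.2 gives the last row of Table 3. Above 1 TeV, benchmark C exceeds this background up to $m=1$ TeV.

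- **$V$+jets, dibosons and top quarks.** These dominate, and we take their level from the ATLAS search [3]. Its highest two-$b$-tag region requires MET $>750$ GeV and a large-radius jet of mass 50–270 GeV. We adopt the rounded yields of 17 background events at 139 fb$^{-1}$, of which 0.7 come from $Vh$.

## 4 Collider analysis: a single cut

We first use the ATLAS region unchanged and identify MET with $p_T^h$. The signal yield is

$$S=\epsilon\,L\,\sigma\,{\rm BR}(h\to b\bar b),\qquad {\rm BR}=0.58,$$

where $L$ is the integrated luminosity.

The factor $\epsilon$ is an estimate, which we calibrate on $Zh$, a process with the same initial and visible final states. Table 3 gives 2.4 produced $Z(\nu\bar\nu)h(b\bar b)$ events at 139 fb$^{-1}$. The selected yield of 0.7 then implies a conversion factor of 0.29, which includes higher-order corrections to production.

Two QCD effects lower the signal further. Annihilation receives the scalar-current correction $1+17\alpha_s/3\pi$, and $C$ runs like a quark mass between $2m$ and $W$. Together they give a factor of 0.7–0.8. We therefore take $\epsilon=0.2$.

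This neglects the $Wh$ share of the calibration yield and any veto on the soft products of $\chi_2$ decay. Section 5 shows the effect of halving $\epsilon$.

As in [1], we use the statistical significance [18]

$$
\mathcal S^2=2\left[(S+B)\ln(1+S/B)-S\right].\tag{10}
$$

**Results.** At 3000 fb$^{-1}$, $B=367$. The five masses give $S/\kappa=5.78$, $3.40$, $1.78$, $0.81$ and $0.34$.

| $m$ (TeV) | 0.2 | 0.4 | 0.6 | 0.8 | 1.0 |
|---|---|---|---|---|---|
| A | 1.2 | 0.7 | 0.4 | 0.2 | 0.1 |
| B | 3.4 | 2.0 | 1.1 | 0.5 | 0.2 |
| C | 4.6 | 2.8 | 1.5 | 0.7 | 0.3 |
| D | 12.7 | 7.7 | 4.2 | 1.9 | 0.8 |

*Table 4. Significances with the single cut.*

Even without optimisation, D reaches $5\sigma$ up to about 540 GeV. At that point $S/B\simeq0.27$, compared with about 0.01 in the cut-based $b\bar b$ analysis of [1]. The result is therefore much less sensitive to background systematics.

At 139 fb$^{-1}$, families A–C give at most 4.3 events and are not excluded by this search. Family D gives 12 events at 200 GeV and 7 at 400 GeV, so its light end is already at the edge of Run 2 sensitivity.

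## 5 Improved analysis through the shape of the spectrum

The signal falls more slowly with $p_T$ than the background. We exploit this with three bins, starting at 0.75, 1 and 1.25 TeV, and a jet-mass window of 100–150 GeV. This requires two more assumptions.

- Above 750 GeV, the total background follows the $Zh$ spectrum of Table 3, and $\epsilon$ is constant.
- The mass window keeps 85% of the signal and 30% of the background. A flat background would give 23%.

The background yields are then $B_i=(86.8,\,17.4,\,5.8)$. The signal yields follow from differences of the columns of Table 3. For example, $S_i/\kappa=(1.53,\,0.77,\,0.59)$ at $m=0.4$ TeV. We sum (10) over the bins.

Differences of lower bounds need not be lower bounds, but the resulting significance still is. The function $\mathcal S^2$ is convex in the $S_i$, and its gradient $2\ln(1+S_i/B_i)$ is positive and increases with $i$ for every entry. Summation by parts then shows that any spectrum with larger tail sums has larger $\mathcal S^2$.

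**Results.**

| $m$ (TeV) | 0.2 | 0.4 | 0.6 | 0.8 | 1.0 | $5\sigma$ reach (GeV) | $2\sigma$ reach (GeV) |
|---|---|---|---|---|---|---|---|
| A | 2.1 | 1.3 | 0.7 | 0.3 | 0.1 | – | 230 |
| B | 5.7 | 3.7 | 2.0 | 1.0 | 0.4 | 260 | 600 |
| C | 7.6 | 4.9 | 2.7 | 1.3 | 0.6 | 390 | 680 |
| D | 18.9 | 12.4 | 7.2 | 3.6 | 1.6 | 700 | 940 |

*Table 5. Binned significances for one experiment at 13 TeV and 3000 fb$^{-1}$. Reaches are interpolated logarithmically.*

By (4), row C is a lower bound for two complex scalars throughout our range of splittings, and row A is one for two real scalars.

The gain survives a substantial loss of efficiency. With $\epsilon=0.1$ and the same background, D reaches $5\sigma$ at about 510 GeV and $2\sigma$ at about 780 GeV. Family C then reaches $2\sigma$ at about 480 GeV.

## 6 Summary and conclusion

We have related the mono-Higgs spectrum of the light-quark operator $\mathcal O_1$ directly to the thermal annihilation cross-section. In its off-diagonal form, the operator gives the observed abundance without a large quartic coupling or a cancellation in direct searches. Its mono-Higgs rate then cannot fall below the $\kappa=4n^2$ value in (6).

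The projected discovery reach is 260–700 GeV for benchmarks B–D. The heaviest benchmark of [1] is at 120 GeV, and the coannihilation reach of [9], for a leptonic operator, ends at 55 GeV. The gain requires the partner scalar: a single real thermal scalar has $\kappa=1$ and remains out of reach.

Equations (3)–(7) are derived at leading order in the effective theory with standard freeze-out. The cross-sections also depend on the luminosity fit (8). The significances are projections from the stated efficiency and background inputs, omit systematic uncertainties, and should be refined by a detector simulation. An ultraviolet completion adds corrections of order $\hat s/M^2$, where $M$ is the mediator mass, and these can be sizeable if $M$ is near our cutoff [7].

Gauge invariance also predicts longitudinal mono-$Z$ and mono-$W$ signals, with partonic rates of one and two times the mono-Higgs rate. We have not recast those searches or the monojet search. They may constrain the light end of family D, and would test the operator if an excess appeared.

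## References

[1] D. Bhowmik, J. Lahiri, S. Bhattacharya, B. Mukhopadhyaya and R. K. Singh, arXiv:2012.07822.

[2] A. Petrov and W. Shepherd, arXiv:1311.1511; L. Carpenter et al., arXiv:1312.2592; A. Berlin, T. Lin and L.-T. Wang, arXiv:1402.7074.

[3] ATLAS Collaboration, JHEP 11 (2021) 209, arXiv:2108.13391.

[4] CMS Collaboration, arXiv:2601.11330.

[5] M. Ruhdorfer, E. Salvioni and A. Weiler, arXiv:1910.04170; M. Detering, C. Englert, V. Maura and T. You, arXiv:2609.19258.

[6] T. Alanne and F. Goertz, arXiv:1712.07626.

[7] A. Roy, M. A. Schmidt and G. Valencia, arXiv:2509.14869.

[8] D. Pradhan et al., arXiv:2605.27521.

[9] A. Roy and G. Valencia, arXiv:2612.35245.

[10] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191.

[11] D. Tucker-Smith and N. Weiner, hep-ph/0101138; J. A. Casas, D. G. Cerdeño, J. M. Moreno and J. Quilis, arXiv:1701.08134.

[12] A. Birkedal, K. Matchev and M. Perelstein, hep-ph/0403004.

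[13] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622; K. Saikawa and S. Shirai, arXiv:2005.03544.

[14] LZ Collaboration, arXiv:2410.17036.

[15] A. D. Martin, W. J. Stirling, R. S. Thorne and G. Watt, arXiv:0901.0002.

[16] A. J. Buras and K. J. F. Gaemers, Nucl. Phys. B 132 (1978) 249.

[17] A. Djouadi, hep-ph/0503172.

[18] G. Cowan, K. Cranmer, E. Gross and O. Vitells, arXiv:1007.1727.
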